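\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Q}{\mathtt{Q}}
\newcommand{\K}{\mathtt{K}}
\newcommand{\W}{\mathtt{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sigs}{\sigma_{\mathtt{s}}}
\newcommand{\sigf}{\sigma_{\mathtt{f}}}
\newcommand{\pis}{\pi_{\mathtt{s}}}
\newcommand{\pif}{\pi_{\mathtt{f}}}
\newcommand{\vmin}{\upsilon_{\mathtt{min}}}
\newcommand{\vmax}{\upsilon_{\mathtt{max}}}
\newcommand{\keff}{k_{\mathtt{eff}}}
\newcommand{\Lp}{L^+_\infty(D\times V)}
\newcommand{\norm}[1]{\lVert #1\rVert_\infty}

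\title{A Short Proof of the Perron--Frobenius Theorem\\ for Neutron Generations and $\keff$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The criticality of a fissile system is usually measured by $\keff$, the long-run factor by which the mean neutron population changes from one fission generation to the next. Cox, Horton, Kyprianou and Villemonais \cite{CHKV} proved a Perron--Frobenius theorem for the generational semigroup, with an exponential error bound that is uniform up to the boundary of the domain. Their proof rests on a general criterion for quasi-stationarity and on a bound for the density of a neutron's position at its seventh collision.

We give a short, self-contained proof of the full theorem which cites neither result and needs only one integral over a single free flight. The point is that the mean size of the $n$-th generation, as a function of the initial configuration, is a subsolution of a one-flight integral equation that does not depend on $n$. A few more lines cover reactors with non-fissile regions.
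\end{abstract}

\section{Introduction}\label{intro}

Let $D\subset\mathbb{R}^3$ be non-empty, open, bounded and convex, and let $V=\{\upsilon\in\mathbb{R}^3:\vmin\le|\upsilon|\le\vmax\}$, where $0\le\vmin<\vmax<\infty$. For neutrons with position $r\in D$ and velocity $\upsilon\in V$, which are lost when they leave $D$, the backwards Neutron Transport Equation (NTE) is $\partial\psi_t/\partial t=(\cT+\cS+\cF)\psi_t$, where
\begin{equation}\label{operators}
\begin{aligned}
\cT f(r,\upsilon)&=\upsilon\cdot\nabla f(r,\upsilon)-\sigma(r,\upsilon)f(r,\upsilon),\\
\cS f(r,\upsilon)&=\sigs(r,\upsilon)\int_V f(r,\upsilon')\pis(r,\upsilon,\upsilon')\,\dd\upsilon',\\
\cF f(r,\upsilon)&=\sigf(r,\upsilon)\int_V f(r,\upsilon')\pif(r,\upsilon,\upsilon')\,\dd\upsilon'.
\end{aligned}
\end{equation}
The cross sections are non-negative measurable functions with the following meaning:
\begin{align*}
\sigs,\ \sigf &: \text{ the scattering and fission rates, with sum } \sigma=\sigs+\sigf,\\
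\pis(r,\upsilon,\cdot) &: \text{ the probability density of the velocity after a scatter,}\\
\pif(r,\upsilon,\cdot) &: \text{ the mean density of the velocities emitted in a fission.}
\end{align*}
We keep the labels of \cite{CHKV} for the assumptions of its main theorem.
\begin{itemize}
\item[\bf (H1):] {\bf The functions $\sigs$, $\sigf$, $\pis$ and $\pif$ are bounded.}
\item[\bf (H3)$^*$:] {\bf There is a constant $a>0$ such that $\sigf\pif\ge a$ on $D\times V\times V$.}
\end{itemize}
That theorem also assumes that $D$ is smooth and that the number of neutrons released in a fission is bounded, which is (H4) there. We will need neither.

\bigskip

The criticality problem asks for the leading pair $(k,\phi)$ in
\begin{equation}\label{keval}
(\cT+\cS)\phi+\frac1k\cF\phi=0,
\end{equation}
and the leading eigenvalue is called $\keff$. Cox, Horton, Kyprianou and Villemonais \cite{CHKV} read \eqref{keval} as the eigenvalue problem for the semigroup $(\Psi_n,n\ge0)$ that describes the mean of the $n$-th fission generation; see also \cite[Chapter 7]{HK}. Their main result, \cite[Theorem 3.1]{CHKV}, gives an eigentriple $(k_*,\varphi,\eta)$ such that $k_*^{-n}\varphi^{-1}\Psi_n[g]$ converges to $\langle\eta,g\rangle$ uniformly and exponentially fast. The objective of this paper is a simpler proof of that result, which is restated as Theorem \ref{main} below.

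\bigskip

The proof in \cite{CHKV} has three stages. First, a many-to-one formula turns $\Psi_n$ into the semigroup of a killed Markov chain. Next, the theorem of Champagnat and Villemonais \cite{CV} reduces the problem to a minorisation, (A1), and a comparison of survival probabilities that is uniform in $n$, (A2). Finally these are verified, and (A2) requires a lemma of \cite{HKV} which says that the position at the seventh scatter has a bounded density. The recent paper \cite{CDHK} follows the same scheme. Other general methods have comparable costs. Projective contraction \cite{Birkhoff} and its probabilistic counterpart \cite[Theorem 2.1]{CCV} ask for two-sided bounds on the kernel of an iterate, and so again for a density bound. Spectral methods \cite{MK,Vill} ask for compactness or quasi-compactness, followed by an analysis of the peripheral spectrum.

\bigskip

We avoid bounding the kernel of any iterate from above. Write $u_n=\Psi_n[\one]$ for the mean size of generation $n$, and $\bar u_n$ for its integral over velocities. Consecutive terms of this sequence are comparable, so splitting on the first collision gives
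\begin{equation}\label{idea}
\bar u_n(r)\le C\int_D\frac{\bar u_n(z)}{|z-r|^2}\,\dd z,
\end{equation}
with \emph{the same function on both sides} and with $C$ independent of $n$. Short flights contribute at most $\frac12\sup\bar u_n$ to the right-hand side, and long flights at most a multiple of $\int_D\bar u_n$. Hence $\sup\bar u_n\le C'\int_D\bar u_n$. This Harnack-type inequality replaces the seventh-scatter lemma and the derivation of (A2) from it. The eigentriple then comes from a sequence of nested intervals.

\bigskip

To our knowledge this use of \eqref{idea} is new, but the other ingredients are not. The kernel in \eqref{idea} is the classical one of Peierls \cite{Peierls}, and cutting a kernel into a small part and a bounded part is standard; see e.g.\ \cite[Section 3]{Vill}. Our lower bound (E1) is in substance the proof of (A1) in \cite{CHKV}. The nested intervals are Doeblin's argument applied to ratios. Contraction of ratios goes back to Birkhoff \cite{Birkhoff} and Hopf \cite{Hopf}, and our Proposition \ref{abstract} is a variant of the criteria in \cite{CV,BCG}, which we prove in full. For diffusions, conditions like (A2) have been derived from Harnack inequalities \cite{CV2}, and from gradient estimates combined with a comparison of survival probabilities at neighbouring times \cite[Section 3.3]{CCV}.

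\bigskip

Section \ref{formulation} defines the semigroup. Section \ref{solution} derives its first-collision equation and states the theorem, which is proved in Section \ref{proofsec}. Section \ref{remarks} contains by-products, including the extension to non-fissile regions.

\section{Formulation of the eigenvalue problem}\label{formulation}

We write $\Lp$ for the non-negative bounded measurable functions on $D\times V$, $\norm{\cdot}$ for the supremum norm, $\langle\mu,g\rangle$ for the integral of $g$ against a measure $\mu$, and $|A|$ for the volume of a set $A$. Equalities and inequalities between functions hold at every point.

\subsection{Neutron random walk (NRW)}

The $\sigs\pis$-NRW is the Markov process $((R_t,\Upsilon_t),t\ge0)$ in which $R$ moves with velocity $\Upsilon$, and $\Upsilon$ jumps at rate $\sigs$ to a new value drawn from $\pis$. It is killed at the first time $\tau_D$ at which $R$ leaves $D$. With $\mathbf{E}_{(r,\upsilon)}$ denoting expectation for the walk started from $(r,\upsilon)$, put
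\begin{equation}\label{Qdef}
\Q_t[f](r,\upsilon)=\mathbf{E}_{(r,\upsilon)}\Big[\ee^{-\int_0^t\sigf(R_s,\Upsilon_s)\dd s}f(R_t,\Upsilon_t)\one_{(t<\tau_D)}\Big].
\end{equation}
This semigroup follows a neutron until it exits or causes a fission.

\subsection{Neutron generational process (NGP)}

Generation $0$ of the NGP is a single neutron, and generation $n$ consists of the neutrons released in the fissions caused by generation $n-1$, each recorded at its birth. The expectation semigroup of the NGP is identified in \cite{CHKV} by $\Psi_0[g]=g$ and the mild equation
\begin{equation}\label{mild}
\Psi_n[g]=\int_0^\infty\Q_t\big[\cF\Psi_{n-1}[g]\big]\,\dd t,\qquad n\ge1,\ g\in\Lp.
\end{equation}
We take \eqref{mild} as the definition. By monotone convergence, $\Psi_1$ is integration against a non-negative kernel, and $\Psi_n$ is its $n$-th iterate. The probabilistic form of \eqref{keval} is $\Psi_1[\phi]=k\phi$.

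\section{Probabilistic solution to (\ref{keval})}\label{solution}

Let $\kappa^D_{r,\upsilon}=\inf\{t>0:r+\upsilon t\notin D\}$. A single free flight is described by
\[
\W_t[f](r,\upsilon)=\ee^{-\int_0^t\sigma(r+\upsilon s,\upsilon)\dd s}f(r+\upsilon t,\upsilon)\one_{(t<\kappa^D_{r,\upsilon})},
\qquad
\K[f]=\int_0^\infty\W_t[f]\,\dd t,
\]
for measurable $f\ge0$. Under (H1) we may fix finite constants $b>0$ and $M\ge1$ such that
\begin{equation}\label{constants}
\sigma\le b,\qquad \sigs\pis\le b,\qquad \sigf\pif\le b,\qquad \int_V\pif(\cdot,\cdot,\upsilon')\,\dd\upsilon'\le M.
\end{equation}
The next lemma is all that we need from the probabilistic model.

\begin{lemma}\label{collisionlemma}
Suppose (H1) holds. Then $\Psi_1[\one]\le M$ and
\begin{equation}\label{collision}
\Psi_1[g]=\K\big[\cF g+\cS\Psi_1[g]\big],\qquad g\in\Lp.
\end{equation}
\end{lemma}

\begin{proof}
Since $\cF\one\le M\sigf$,
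\[
\Psi_1[\one](r,\upsilon)\le M\,\mathbf{E}_{(r,\upsilon)}\Big[\int_0^{\tau_D}\sigf(R_t,\Upsilon_t)\,\ee^{-\int_0^t\sigf(R_s,\Upsilon_s)\dd s}\,\dd t\Big]\le M.
\]
The NRW has no scatter before time $t<\kappa^D_{r,\upsilon}$ with probability $\exp(-\int_0^t\sigs(r+\upsilon s,\upsilon)\dd s)$. Multiplied by the weight in \eqref{Qdef}, this is the exponential in $\W_t$. The Markov property at the first scatter therefore gives
\[
\Q_t[f]=\W_t[f]+\int_0^t\W_s\big[\cS\Q_{t-s}[f]\big]\,\dd s.
\]
Take $f=\cF g$ and integrate over $t\ge0$, using Tonelli's theorem, to obtain \eqref{collision}.
\end{proof}

We can now state the main result. It is \cite[Theorem 3.1]{CHKV}, without (H4) and without smoothness of $D$.

\begin{theorem}\label{main}
Suppose (H1) and (H3)$^*$ hold. Then there exist $k_*>0$, a function $\varphi\in\Lp$ that is strictly positive on $D\times V$, and a probability measure $\eta$ on $D\times V$ such that
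\begin{equation}\label{eigen}
\Psi_n[\varphi]=k_*^n\varphi\quad\text{and}\quad\langle\eta,\Psi_n[g]\rangle=k_*^n\langle\eta,g\rangle,\qquad n\ge0,\ g\in\Lp.
\end{equation}
Moreover, for some $\gamma>1$,
\begin{equation}\label{asymptotic}
\sup_{g\in\Lp:\,\norm{g}\le1}\big\lVert k_*^{-n}\varphi^{-1}\Psi_n[g]-\langle\eta,g\rangle\big\rVert_\infty=O(\gamma^{-n})\quad\text{as }n\to\infty.
\end{equation}
\end{theorem}

\section{Proof of Theorem \ref{main}}\label{proofsec}

Recall that $u_n=\Psi_n[\one]$. Applying $\Psi_n$ to the inequality $u_1\le M$ gives
\begin{equation}\label{growth}
u_{n+1}\le Mu_n,\qquad n\ge0.
\end{equation}
We first reduce the theorem to three estimates, and then prove them.

\begin{prop}\label{abstract}
Suppose (H1) holds, and that there are a finite non-zero measure $\nu$ on $D\times V$, a function $\ell:D\times V\to(0,\infty)$ and constants $c_1,c_2,c_3>0$ such that
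\begin{enumerate}
\item[\rm(E1)] $\Psi_2[g]\ge c_1\langle\nu,g\rangle\,\ell$ for all $g\in\Lp$;
\item[\rm(E2)] $u_n\le c_2\,u_{n+1}$ for all $n\ge1$;
\item[\rm(E3)] $u_n\le c_3\langle\nu,u_n\rangle\,\ell$ for all $n\ge2$.
\end{enumerate}
Then the conclusions of Theorem \ref{main} hold.
\end{prop}

\begin{proof}
By (E1), $u_2>0$, so every $u_n$ is strictly positive by \eqref{growth} and (E2). By \eqref{growth} and (E3), $u_{n+2}\le M^2c_3\langle\nu,u_n\rangle\ell$ for $n\ge2$. Hence (E1) gives, with $\delta=\min\{c_1/(M^2c_3),1/2\}$,
\begin{equation}\label{doeblin}
\Psi_2[f]\ge\delta\,\frac{\langle\nu,f\rangle}{\langle\nu,u_n\rangle}\,u_{n+2},\qquad n\ge2,\ f\in\Lp.
\end{equation}

\emph{Construction of $\eta$.} Fix $g\in\Lp$, and let $p_n$ and $q_n$ be the infimum and supremum of $\Psi_n[g]/u_n$, so that $0\le p_n\le q_n\le\norm{g}$. The functions
\[
f_1=\Psi_n[g]-p_nu_n\qquad\text{and}\qquad f_2=q_nu_n-\Psi_n[g]
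\]
are non-negative, with sum $(q_n-p_n)u_n$. Applying $\Psi_1$ to them shows that $[p_{n+1},q_{n+1}]\subseteq[p_n,q_n]$. Applying \eqref{doeblin} to them shows that, for $n\ge2$,
\[
p_{n+2}-p_n\ge\delta\,\frac{\langle\nu,f_1\rangle}{\langle\nu,u_n\rangle}
\qquad\text{and}\qquad
q_n-q_{n+2}\ge\delta\,\frac{\langle\nu,f_2\rangle}{\langle\nu,u_n\rangle}.
\]
Adding these gives $q_{n+2}-p_{n+2}\le(1-\delta)(q_n-p_n)$. The intervals thus shrink to a point, which we call $\langle\eta,g\rangle$, and with $\gamma=(1-\delta)^{-1/2}>1$,
\begin{equation}\label{ratio}
\Big\lVert\frac{\Psi_n[g]}{u_n}-\langle\eta,g\rangle\Big\rVert_\infty\le q_n-p_n\le\gamma^{3-n}\norm{g},\qquad n\ge0.
\end{equation}
At any fixed point of $D\times V$, the maps $g\mapsto\Psi_n[g]/u_n$ are probability measures. By \eqref{ratio} they form a Cauchy sequence in total variation, so their limit $\eta$ is a probability measure.

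\medskip

\emph{Construction of $k_*$ and $\varphi$.} Put $k_*=\langle\eta,u_1\rangle$. Taking $g=u_1$ in \eqref{ratio} gives $\norm{u_{n+1}/u_n-k_*}\le M\gamma^{3-n}$. By (E2), the ratios $u_{n+1}/u_n$, $n\ge1$, and hence also $k_*$, lie in $[1/c_2,\infty)$, where the logarithm is $c_2$-Lipschitz. Therefore
\[
\big\lVert\log(k_*^{-n-1}u_{n+1})-\log(k_*^{-n}u_n)\big\rVert_\infty\le c_2M\gamma^{3-n},\qquad n\ge1.
\]
Summing this geometric series, we see that $\varphi:=\lim_{n\to\infty}k_*^{-n}u_n$ exists in $(0,\infty)$ at every point, and that
\begin{equation}\label{phi}
\big\lVert\log(k_*^{-n}u_n/\varphi)\big\rVert_\infty\le\frac{c_2M\gamma^{4-n}}{\gamma-1},\qquad n\ge1.
\end{equation}
The case $n=1$ shows that $\varphi$ is bounded. By \eqref{ratio} and \eqref{phi},
\[
k_*^{-n}\varphi^{-1}\Psi_n[g]=\frac{\Psi_n[g]}{u_n}\cdot\frac{k_*^{-n}u_n}{\varphi}
=\big(\langle\eta,g\rangle+O(\gamma^{-n})\big)\big(1+O(\gamma^{-n})\big),
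\]
uniformly on $D\times V$ and over $\norm{g}\le1$. This is \eqref{asymptotic}.

In particular, $k_*^{-n}\Psi_n[g]\to\langle\eta,g\rangle\varphi$ uniformly. Divide the identities $\Psi_1[u_n]=u_{n+1}$ and $\Psi_n[\Psi_1[g]]=\Psi_{n+1}[g]$ by $k_*^n$ and let $n\to\infty$. This gives $\Psi_1[\varphi]=k_*\varphi$ and $\langle\eta,\Psi_1[g]\rangle=k_*\langle\eta,g\rangle$, and \eqref{eigen} follows by iteration.
\end{proof}

It remains to verify (E1)--(E3) under (H1) and (H3)$^*$. We take
\[
\nu=\text{Lebesgue measure on }D\times V,\qquad \ell=\K[\one].
\]
The function $\ell$ is strictly positive because $D$ is open and $\sigma$ is bounded. Its finiteness will follow from the inequality (E1) with $g=\one$. Write $\bar g(r)=\int_Vg(r,\upsilon)\,\dd\upsilon$, and regard functions on $D$ as functions on $D\times V$ that do not depend on the velocity. Then $\int_D\bar g=\langle\nu,g\rangle$ and, by (H3)$^*$ and \eqref{constants},
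\begin{equation}\label{FS}
a\bar g\le\cF g\le b\bar g,\qquad \cS g\le b\bar g,\qquad g\in\Lp.
\end{equation}
The geometry enters only through the following lemma.

\begin{lemma}\label{flight}
Suppose (H1) holds. There is a constant $c_0>0$ such that, for all bounded measurable $h:D\to[0,\infty)$, all $r\in D$ and all $\varepsilon>0$,
\[
c_0\int_Dh\ \le\ \overline{\K[h]}(r)\ \le\ \vmax^2\Big(4\pi\varepsilon\norm{h}+\varepsilon^{-2}\int_Dh\Big).
\]
\end{lemma}

\begin{proof}
By convexity, $t<\kappa^D_{r,\upsilon}$ if and only if $r+\upsilon t\in D$. Write $\upsilon=w\omega$ with $w=|\upsilon|$ and $\omega\in\mathbb{S}^2$, and put $\rho=wt$ and $z=r+\rho\omega$. Then $\dd t\,\dd\upsilon=w\,\dd w\,\dd\rho\,\dd\omega=|z-r|^{-2}w\,\dd w\,\dd z$. Hence, for $\beta\ge0$,
\[
I_\beta:=\int_V\int_0^{\kappa^D_{r,\upsilon}}\ee^{-\beta t}h(r+\upsilon t)\,\dd t\,\dd\upsilon
=\int_D\frac{h(z)}{|z-r|^2}\Big(\int_{\vmin}^{\vmax}w\,\ee^{-\beta|z-r|/w}\,\dd w\Big)\dd z.
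\]
Since $0\le\sigma\le b$, we have $I_b\le\overline{\K[h]}(r)\le I_0$. In $I_b$, bound $|z-r|$ by the diameter $d$ of $D$. This gives the lower bound, with $c_0=d^{-2}\int_{\vmin}^{\vmax}w\ee^{-bd/w}\dd w$. In $I_0$, the inner integral is at most $\vmax^2$. The function $|z-r|^{-2}$ has integral $4\pi\varepsilon$ over the ball $\{|z-r|<\varepsilon\}$ and is at most $\varepsilon^{-2}$ outside it, which gives the upper bound.
\end{proof}

\begin{proof}[Proof of (E1)]
By \eqref{collision} and \eqref{FS}, $\Psi_1[g]\ge a\K[\bar g]$ for every $g\in\Lp$. Lemma \ref{flight} then gives $\overline{\Psi_1[g]}\ge ac_0\langle\nu,g\rangle$, and so
\[
\Psi_2[g]\ge a\K\big[\,\overline{\Psi_1[g]}\,\big]\ge a^2c_0\langle\nu,g\rangle\,\ell.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (E2)]
We have $\cF\one+\cS u_1\le M\sigf+M\sigs\le Mb$, so $u_1\le Mb\,\ell$ by \eqref{collision}. By (E1), $u_2\ge c_1\langle\nu,\one\rangle\ell$. Hence $u_1\le c_2u_2$ with $c_2=Mb/(c_1\langle\nu,\one\rangle)$. Now apply $\Psi_{n-1}$ to both sides.
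\end{proof}

\begin{proof}[Proof of (E3)]
Let $n\ge2$ and put $L=b(c_2+1)$. By \eqref{collision}, the upper bounds in \eqref{FS}, and (E2),
\begin{equation}\label{subsolution}
u_n=\K[\cF u_{n-1}+\cS u_n]\le L\,\K[\bar u_n].
\end{equation}
Integrate over $V$ and apply Lemma \ref{flight} with $\varepsilon=(8\pi L\vmax^2)^{-1}$, which does not depend on $n$:
\[
\norm{\bar u_n}\le\tfrac12\norm{\bar u_n}+L\vmax^2\varepsilon^{-2}\langle\nu,u_n\rangle.
\]
As $\norm{\bar u_n}\le M^n|V|<\infty$, the first term on the right can be absorbed into the left. Returning to \eqref{subsolution},
\[
u_n\le L\norm{\bar u_n}\,\ell\le 2L^2\vmax^2\varepsilon^{-2}\langle\nu,u_n\rangle\,\ell.\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Concluding remarks}\label{remarks}

Nothing in this section is needed for Theorem \ref{main}.

\subsection{Non-fissile regions}

In a real reactor, fission takes place only in the fuel, so (H3)$^*$ fails. Cox, Davis, Hofstadler and Kyprianou \cite{CDHK} assume instead that $\sigs\pis$ is bounded below everywhere and that $\sigf\pif$ is bounded below over a ball $B$. They outline an adaptation of the seven-scatter argument, with a minorising measure on $B\times V$. With the same choice of measure, our proof covers their cross sections and (H3)$^*$ together.

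\begin{prop}
Suppose (H1) holds, and that there are $a>0$ and a Borel set $B\subseteq D$ with $|B|>0$ such that $\sigf\pif\ge a$ on $B\times V\times V$ and $\sigs\pis\ge a$ on $(D\setminus B)\times V\times V$. Then the conclusions of Theorem \ref{main} hold.
\end{prop}

\begin{proof}
Keep $\nu$ and $\ell$ as above. We check (E1)--(E3) for the restriction $\nu_B$ of $\nu$ to $B\times V$. By \eqref{collision},
\begin{equation}\label{mixed}
\Psi_1[g]\ge a\K\big[\one_B\,\bar g+\one_{D\setminus B}\,\overline{\Psi_1[g]}\,\big],\qquad g\in\Lp.
\end{equation}
Lemma \ref{flight} gives $\overline{\Psi_1[g]}\ge ac_0\langle\nu_B,g\rangle$, and using this twice gives $\overline{\Psi_2[g]}\ge(ac_0)^2|B|\langle\nu_B,g\rangle$. Replace $g$ by $\Psi_1[g]$ in \eqref{mixed} and insert these two bounds to obtain (E1) for $\nu_B$.

The proof of (E2) now applies with $\nu_B$ in place of $\nu$. The proof of (E3) used only (H1) and (E2), so it still gives $u_n\le c_3\langle\nu,u_n\rangle\ell$ for $n\ge2$. Finally, \eqref{mixed} with $g=u_{n-1}\ge u_n/M$ gives $u_n\ge(a/M)\K[\bar u_n]$. Integrating over $B\times V$ and using Lemma \ref{flight}, we get $\langle\nu_B,u_n\rangle\ge(ac_0|B|/M)\langle\nu,u_n\rangle$. So (E3) holds for $\nu_B$, with a different constant, and Proposition \ref{abstract} applies.
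\end{proof}

\subsection{Boundary behaviour of the eigenfunction}

In the setting of Theorem \ref{main}, write $f\asymp f'$ when $f/f'$ lies between two positive constants. Then $\varphi\asymp u_2$ by \eqref{phi}, and $u_2\asymp\ell$ by (E1) and (E3). Integrating (H3)$^*$ over the outgoing velocity shows that $a|V|/M\le\sigma\le b$, so the definition of $\ell$ yields
\[
\varphi(r,\upsilon)\asymp\min\{\kappa^D_{r,\upsilon},1\}.
\]
This identifies the weight in \eqref{asymptotic}: near the outgoing boundary, $\varphi$ vanishes linearly in the exit time.

\subsection{Monte-Carlo considerations}

Power iteration estimates $\keff$ by the ratio of successive generation sizes. For any initial distribution $\mu$, the ratio of their means is a weighted average of $u_{n+1}/u_n$, so \eqref{ratio} gives
\[
\left|\frac{\langle\mu,u_{n+1}\rangle}{\langle\mu,u_n\rangle}-k_*\right|\le M\gamma^{3-n},\qquad n\ge0.
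\]
Section \ref{proofsec} gives $\gamma$ explicitly in terms of $a$, $b$, $M$, $\vmin$, $\vmax$ and the volume and diameter of $D$. We have not tried to optimise it.

\end{document}
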